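\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\EA}{E_A}
\newcommand{\EB}{E_{CAN}}

\title{Plane Spanners of Degree Seven and More:\\ Nearly Optimal Subgraphs of the Delaunay Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
For every $d\ge 7$ we construct a subgraph of the Delaunay triangulation that has maximum degree $d$ and stretches each Delaunay edge by a factor of at most $t_d$. Here $t_7=1+\sqrt2$, $t_8<1.851$, and $t_d=1+\frac{2\pi}{(d+1)\cos(\pi/(d+1))}$ for $d\ge 9$. This improves the best known spanning ratio of plane spanners for every maximum degree $d\ge7$. With the current bound for the Delaunay triangulation, the ratio drops from $3.53$ to $2.96$ for degree 8, and from $6$ to $3.86$ for degree 7. For $d\ge9$ the factor $t_d$ is optimal up to an additive term of $O(d^{-3})$.
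\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane. In a geometric graph $G$ on $P$, each edge is a straight segment whose weight is its Euclidean length, and $\delta_G(p,q)$ denotes the length of a shortest path from $p$ to $q$. A subgraph $G$ of a geometric graph $H$ is a \emph{$t$-spanner} of $H$ if $\delta_G(p,q)\le t\cdot\delta_H(p,q)$ for all $p,q\in P$. The least such $t$ is its \emph{spanning ratio}. It is enough to check the inequality for the edges $(p,q)$ of $H$. We take $H$ to be the complete graph or the Delaunay triangulation $DT(P)$.

Let $C_{DT}$ be the worst-case spanning ratio of $DT(P)$ with respect to the complete graph. Dobkin \emph{et al.}~\cite{dobkin} proved that $C_{DT}$ is finite. Keil and Gutwin~\cite{keil} lowered the bound to $2.42$, and Xia~\cite{xia} to $1.998$. A recent computer-assisted proof by Mo, Cheng and Ding~\cite{mo} gives $C_{DT}\le1.5949$.

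The degree of $DT(P)$ is not bounded. Starting with Bose, Gudmundsson and Smid~\cite{bgs}, many authors have built plane spanners of bounded degree, trading degree against spanning ratio. Table~\ref{tab} lists the main results, all evaluated with the same value of $C_{DT}$. The closest to ours is the degree-8 spanner of Bose, Hill and Smid~\cite{bhs}. Its ratio was stated as $4.414$ using Xia's bound, and it has been the best known for all degrees from 8 to 13.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
Paper & Degree & Spanning ratio\\
\hline\hline
Bose \emph{et al.}~\cite{bgs} & 27 & $(\pi+1)C_{DT}<6.61$\\
Kanj \emph{et al.}~\cite{kp,kpx} & $d\ge14$ & $(1+\frac{2\pi}{d\cos(\pi/d)})C_{DT}$, below $2.33$ for $d=14$\\
Bose \emph{et al.}~\cite{bhs} & 8 & $(1+\frac{2\pi}{6\cos(\pi/6)})C_{DT}<3.53$\\
Bose \emph{et al.}~\cite{bcc} & 7 & $(1+\sqrt2)^2C_{DT}<9.30$\\
Bonichon \emph{et al.}~\cite{bghp} & 6 & $6$\\
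Kanj \emph{et al.}~\cite{kpt} & 4 & $20$\\
\hline\hline
This paper & 7 & $(1+\sqrt2)C_{DT}<3.86$\\
This paper & 8 & $(1+\frac{2\pi}{8\cos(\pi/8)})C_{DT}<2.96$\\
This paper & $d\ge9$ & $(1+\frac{2\pi}{(d+1)\cos(\pi/(d+1))})C_{DT}$, below $2.65$ for $d=9$\\
\hline
\end{tabular}
\smallskip
\caption{Plane spanners of bounded degree, with $C_{DT}\le1.5949$~\cite{mo}.}\label{tab}
\end{table}

Our contribution is one algorithm that, for each $d\ge7$, builds a $t_d$-spanner $D_d(P)$ of $DT(P)$ with maximum degree $d$, where
\[
t_7=1+\sqrt2,\qquad t_8=1+\frac{\pi}{4\cos(\pi/8)},\qquad t_d=1+\frac{2\pi}{(d+1)\cos\frac{\pi}{d+1}}\quad(d\ge9).
\]
The improvement does not depend on~\cite{mo}: with Xia's bound alone we get $4.83$ for degree 7 and $3.70$ for degree 8. No factor below $1+2\sin\frac{\pi}{d+1}$ is possible, so for $d\ge9$ the factor $t_d$ is within $0.043$, and within $O(d^{-3})$, of the optimum. We do not close this gap, and we obtain nothing for $d\le6$. In particular, it remains open whether plane spanners of degree 3 always exist~\cite{survey}.

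We build on several earlier ideas. The greedy choice of one edge per cone, with the cones aligned to a nearest neighbour, is from Bose, Carmi and Chaitman-Yerushalmi~\cite{bcc}; see also~\cite{bsx}. From~\cite{bhs} we take the charging of canonical edges to cones, the notion of a shared triangle, and the idea of replacing the last edge of a canonical path by a path around its endpoint. Our two lemmas on the length of canonical paths are versions of lemmas of Keil and Gutwin~\cite{keil} and of Kanj and Perkovi\'c~\cite{kp}, and we include short proofs.

The new ingredient is a pass over the Delaunay edges from longest to shortest. In this pass, a canonical edge that cannot be paid for at one endpoint hands its charge at the other endpoint to a replacement, possibly several times over. As a result no cone is charged twice, however the cones of each point are rotated.

Section~\ref{sec:build} describes the construction. Section~\ref{sec:degree} bounds the degree. Section~\ref{sec:span} bounds the spanning ratio and gives the lower bound.

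\section{Building $D_d(P)$}\label{sec:build}

Fix $d\ge7$. We divide the plane around each point of $P$ into $k$ closed \emph{cones} of angle $\theta=2\pi/k$, in one of two ways.
\begin{itemize}
\item If $d=8$, then $k=8$ and the cones are \emph{parallel}: their boundary rays have the same directions at all points.
\item If $d\ne8$, then $k=d+1$ and the cones are \emph{aligned}: at each point, one boundary ray passes through the nearest neighbour of that point.
\end{itemize}
In both cases $\theta\le\pi/4$. As usual we assume general position. No three points are collinear, no four are cocircular, all distances are distinct, and no boundary ray contains a point other than its apex and the nearest neighbour just mentioned.

From now on, edges, neighbours and triangles are those of $DT(P)$. Two consecutive edges at a point that form an angle less than $\pi$ are sides of a triangle.

\begin{definition}
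A cone of $v$ is \emph{empty} if it contains no edge at $v$. A \emph{corner} at $v$ is the angle at $v$ of a triangle. The corner is \emph{narrow} if its two sides lie in a common cone of $v$, \emph{wide} if it contains an empty cone of $v$, and \emph{medium} otherwise.
\end{definition}

At most one side of a corner lies on a boundary ray. So a corner of angle at least $2\theta$ has two boundary rays in its interior, and we have:
\begin{equation}\label{eq:wide}
\text{a corner that is not wide is smaller than }2\theta.
\end{equation}
If $(p,s)$ and $(p,a)$ are consecutive edges in a cone of $p$, then
\begin{equation}\label{eq:short}
|ps|<|pa|\quad\Longrightarrow\quad\angle psa>\frac{\pi-\angle spa}{2}\ge\frac{\pi-\theta}{2}>\theta .
\end{equation}

\begin{lemma}\label{lem:angle}
Let $(p,a)$, $(p,s)$, $(p,b)$ be edges such that $(p,s)$ lies strictly inside the angle $\angle apb<\pi$. Then $\angle psa+\angle psb>\pi-\angle apb$.
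\end{lemma}
\begin{proof}
Some circle through $p$ and $s$ has $a$ and $b$ outside, and $a$ and $b$ are on opposite sides of the line $ps$. Hence $\angle pas+\angle pbs<\pi$. The claim follows by adding up the angles of $\triangle pas$ and $\triangle pbs$. \qed
\end{proof}

The edge set of $D_d(P)$ is $\EA\cup\EB$. The two parts are chosen by the two procedures below.

\medskip\noindent\textbf{Algorithm: AddIncident}
\begin{description}
\item[Step 1:] Set $\EA=\emptyset$.
\item[Step 2:] Scan the edges by increasing length. Add $(p,q)$ to $\EA$ if, at both $p$ and $q$, no cone containing $(p,q)$ contains an edge of $\EA$.
\end{description}

Each cone contains at most one edge of $\EA$. A cone that contains none at the end of the scan is \emph{free}.

If $q$ is the nearest neighbour of $p$, then $(p,q)\in\EA$. Indeed, no shorter edge is incident to $p$, and a shorter edge $(q,r)$ with $\angle pqr\le\theta$ would give $|pr|<|pq|$. Consequently, an edge that is not in $\EA$ lies in exactly one cone at each endpoint.

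Call $(p,s)$ \emph{isolated at $s$} if it is a side of two triangles and both have corners larger than $\theta$ at $s$. Such an edge shares no cone of $s$ with another edge, so it can only be rejected because of $p$. This gives the following lemma.

\begin{lemma}\label{lem:isolated}
If $(p,s)\notin\EA$ is isolated at $s$, then the cone of $p$ containing $s$ contains an edge of $\EA$ that is shorter than $(p,s)$.
\end{lemma}

\begin{definition}
Let $(p,r)\in\EA$ lie in a cone $C$ of $p$, and fix a direction of rotation around $p$. Let $r=s_0,s_1,\dots,s_m$ be the longest sequence of consecutive neighbours of $p$ in $C$, in this direction, with $|ps_i|>|pr|$ for all $i\ge1$. If $m\ge1$, the sequence is a \emph{canonical path} of $p$. Its \emph{anchor} is $s_0$, its \emph{last vertex} is $s_m$, and its other vertices are \emph{inner}.

For $1\le i\le m$, the ordered pair $(p,s_i)$ is a \emph{task}. The task has \emph{apex} $p$, \emph{spoke} $(p,s_i)$, \emph{canonical edge} $(s_{i-1},s_i)$, and \emph{angle} $\angle s_0ps_i\le\theta$.
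\end{definition}

A spoke is not in $\EA$. It therefore lies in one cone of its apex and on one side of the anchor, so a task determines its canonical path. For the same reason, two tasks with the same apex have different canonical edges.

\begin{lemma}\label{lem:spoke}
Every edge that is not in $\EA$ is the spoke of a task.
\end{lemma}
\begin{proof}
Name the edge $(p,q)$ so that the cone of $p$ containing it also contains a shorter edge $(p,r)\in\EA$. Let $(p,s)$ be the shortest of the edges from $(p,r)$ to $(p,q)$. If $s\ne r$, then $(p,s)$ lies strictly between these two edges, and it is isolated at $s$ by \eqref{eq:short}. This contradicts Lemma~\ref{lem:isolated}, since the only edge of $\EA$ in the cone is longer than $(p,s)$. Thus $s=r$, and $q$ is on a canonical path of $p$. \qed
\end{proof}

Suppose that a triangle $\triangle pvv'$ has angle at most $\theta$ at $p$, has a medium corner at $v$, and has $(v,v')\notin\EA$. We then say that it \emph{flanks} the cone of $v$ that contains $v'$.

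\begin{lemma}\label{lem:flank}
Let $\triangle pvv'$ flank the cone $C$ of $v$, and let $\gamma=\angle pvv'$.
\begin{enumerate}
\item[(a)] If $C$ is not free, then $v'$ is the last vertex of a canonical path of $v$, and the angle of the task $(v,v')$ is at most $\min\{\theta,2\theta-\gamma\}$.
\item[(b)] If $C$ is free, then no other triangle flanks $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The edge $(v,v')$ is the outermost edge of $C$ on the side of $p$. By \eqref{eq:wide} we have $\angle pv'v>\pi-3\theta\ge\theta$.

(a) Let $(v,u)\in\EA$ lie in $C$, and let $(v,s)$ be the shortest of the edges from $(v,u)$ to $(v,v')$. Suppose that $s\neq u$. Each corner at $s$ next to $(v,s)$ is either covered by \eqref{eq:short} or equal to $\angle pv'v$. So $(v,s)$ is isolated at $s$, contrary to Lemma~\ref{lem:isolated}. Hence $s=u$, and $v'$ is the last vertex of a canonical path with anchor $u$. Since the corner at $v$ is not wide, the nearer boundary of $C$ is within angle $\theta$ of $(v,p)$. Therefore $\gamma+\angle uvv'\le2\theta$.

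(b) A second flanking triangle would lie on the other side of $C$. As in (a), the shortest edge of $C$ would then be isolated at its other endpoint. By Lemma~\ref{lem:isolated}, $C$ would not be free. \qed
\end{proof}

\noindent\textbf{Algorithm: AddCanonical}

\smallskip\noindent Start with $\EB=\emptyset$ and with no task \emph{marked}. Process the tasks $(p,z)$ by decreasing length $|pz|$, breaking ties arbitrarily. Let $(y,z)$ be the canonical edge of the current task.
\begin{description}
\item[Step 1:] If $(p,z)$ or $(y,z)$ is already in $\EA\cup\EB$, \emph{skip} the task.
\item[Step 2:] Classify each $v\in\{y,z\}$ using its corner in $\triangle pyz$. The vertex $v$ is \emph{open} if at least one of the following holds:
\begin{enumerate}
\item[(i)] $v=z$ and the task is marked;
\item[(ii)] the corner is wide;
\item[(iii)] $v$ is an inner vertex of the canonical path;
\item[(iv)] the corner is medium, and the cone of $v$ containing $(y,z)$ is free.
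\end{enumerate}
Otherwise $v$ is \emph{blocked} if its corner is medium, and \emph{closed} if it is narrow.
\item[Step 3:] If $y$ and $z$ are both open, add $(y,z)$ to $\EB$. If one of them, $v$, is blocked and the other, $v'$, is open, mark the task $(v,v')$. In all other cases do nothing.
\end{description}

The task marked in Step~3 exists by Lemma~\ref{lem:flank}(a). It has not been processed yet, because $|yz|<|pz|$ whenever $y$ or $z$ is not open. To see this, note that if $z$ is not open, then $\angle pyz>\pi-3\theta\ge\angle ypz$. If $y$ is not open, then $y$ is the anchor, so $|py|<|pz|$, while $\angle ypz<\pi/3$. Note also that an anchor is never closed, by \eqref{eq:short}.

There are $O(n)$ tasks, so $D_d(P)$ can be built in $O(n\log n)$ time. It is plane because it is a subgraph of $DT(P)$.

\section{$D_d(P)$ has Maximum Degree $d$}\label{sec:degree}

Fix a vertex $v$. We charge the edges of $\EB$ at $v$ to distinct free cones of $v$. Section~\ref{sec:req} replaces the edges by requests. Section~\ref{sec:shared} limits the number of requests that compete for one corner, and Section~\ref{sec:prove} assigns the cones.

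\subsection{Requests}\label{sec:req}

A task \emph{acts} if it adds an edge or marks a task in Step~3. A \emph{request} at $v$ is a task that acts, has $v$ as an open endpoint of its canonical edge, and does not satisfy (i) at $v$.

\begin{lemma}\label{lem:req}
The number of edges of $\EB$ at $v$ is at most the number of requests at $v$.
\end{lemma}
\begin{proof}
Take an edge of $\EB$ at $v$ and the task that added it. While the current task satisfies (i) at $v$, move to a task that marked it. That task was processed earlier, it acts, and $v$ is its open endpoint. The walk ends at a request at $v$. A task either adds one edge or marks one task, so the walk can be retraced in only one way. Hence different edges lead to different requests. \qed
\end{proof}

Each request has a corner at $v$, namely the one examined in Step~2. There are three types of requests.
\begin{description}
\item[Type W:] The corner is wide.
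\item[Type I:] The corner is not wide, and $v$ is an inner vertex of the canonical path.
\item[Type F:] Neither of these holds. Then (iv) holds, so the triangle of the task flanks a free cone of $v$.
\end{description}

Consider a request of type I with apex $p$. The two corners at $v$ on either side of $(v,p)$ form its \emph{gap}. By Lemma~\ref{lem:angle} the gap is larger than $\pi-\theta\ge3\theta$, so its interior contains two cones of $v$. The only edge inside the gap is $(v,p)$, which is not in $\EA$. Thus both cones are free, and at least one is empty. The corner of the request is not wide, so the other corner of the gap is.

We form a \emph{group} for each wide corner $K$ at $v$. It consists of the requests of type W with corner $K$ and the requests of type I whose gap contains $K$.

\subsection{Cones in Shared Triangles}\label{sec:shared}

\begin{lemma}\label{lem:group}
A group has at most two requests. If it has two, then at least one is of type I.
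\end{lemma}
\begin{proof}
Let $K$ be the corner at $v$ of $\triangle pvp'$. Every request in its group has apex $p$ or $p'$. With apex $p$ there is at most one request $W_p$ of type W, whose canonical edge is $(v,p')$. There is also at most one request $I_p$ of type I, whose triangle lies on the other side of $(v,p)$. Define $W_{p'}$ and $I_{p'}$ in the same way. If only one apex occurs in the group, we are done.

Otherwise the triangle is \emph{shared}: $v$ and $p'$ are consecutive on a canonical path of $p$, and $v$ and $p$ are consecutive on a canonical path of $p'$. The corners at $p$ and $p'$ are narrow. So $K\ge\pi-2\theta\ge\pi/2$, and $(p,p')$ is the longest side. By symmetry it suffices to show that if $W_p$ is present, then $I_{p'}$ and $W_{p'}$ are not.

We first show that $v$ comes before $p'$ on the path of $p$. Let $r$ be the anchor of this path. We have $r\ne p'$, because $|pv|<|pp'|$. If $p'$ came before $v$, Lemma~\ref{lem:angle} would give $\angle pp'r>\pi-\theta-\angle pp'v\ge\pi/2$. This would imply $|pr|>|pp'|$, which is false. In the same way, $v$ comes before $p$ on the path of $p'$. It follows that $W_p$, $W_{p'}$ and $I_{p'}$, when present, are the tasks $(p,p')$, $(p',p)$ and $(p',v)$.

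Assume that $W_p$ is present. In the task $(p,p')$ the vertex $v$ is open, and $p'$ is not blocked, since its corner is narrow. As the task acts, $p'$ is open and the task adds $(v,p')$ to $\EB$. The task $(p',v)$ is processed later, and it is skipped because its spoke is already in $\EB$. So $I_{p'}$ is not present.

Since $p'$ is open with a narrow corner, it satisfies (iii) or (i). In both cases there is a triangle $\triangle pp'x$ with $x\ne v$, and one of the following holds.
\begin{enumerate}
\item[(1)] The vertex $p'$ is inner on the path of $p$. By Lemma~\ref{lem:angle}, $\angle pp'x>\pi-2\theta\ge\pi/2$.
\item[(2)] The task $(p,p')$ was marked by the task with apex $x$ and canonical edge $(p,p')$, in which $p$ is blocked. By \eqref{eq:wide}, $\angle p'px<\pi/2$.
\end{enumerate}
If $W_{p'}$ were present too, then (1) or (2) would also hold with $p$ and $p'$ exchanged. Using (1) twice gives $\triangle pp'x$ two obtuse angles. Using (1) once and (2) once makes one angle both obtuse and acute. Using (2) twice makes one task mark two tasks. All three are impossible. \qed
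\end{proof}

\subsection{Proving the Degree of $D_d(P)$}\label{sec:prove}

\begin{theorem}\label{thm:degree}
Every vertex of $D_d(P)$ has degree at most $d$.
\end{theorem}
\begin{proof}
We assign free cones of $v$ to the requests at $v$.
\begin{enumerate}
\item A request of type F receives the cone that its triangle flanks.
\item A nonempty group with no request of type I receives an empty cone in its corner.
\item A group with a request of type I receives two cones from the gap of that request.
\end{enumerate}
By Lemma~\ref{lem:group}, each group receives at least as many cones as it has requests. We check that no cone is assigned twice.

Requests of type F receive different cones by Lemma~\ref{lem:flank}(b), and these cones are not empty. An empty cone is assigned only to the group of the wide corner that contains it.

It remains to consider a nonempty cone $C$ assigned by rule~3, for a request with apex $p$. The only edge in $C$ is $(v,p)$. Just one of the two corners next to this edge is wide, so no other group receives $C$. Let $\triangle pvx$ be the triangle of the other corner. Its angle at $p$ is at most $\theta$. If a request of type F received $C$, its triangle would be $\triangle pvx$ and its apex would be $x$, so the angle at $x$ would be at most $\theta$ as well. The corner at $v$ would then be at least $\pi-2\theta\ge2\theta$, and hence wide. This is a contradiction.

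By Lemma~\ref{lem:req}, $v$ has at most as many edges in $\EB$ as it has free cones. Every other cone contains exactly one edge of $\EA$, so $v$ has degree at most $k$. When the cones are aligned, the edge from $v$ to its nearest neighbour is in $\EA$ and occupies two cones, so $v$ has degree at most $k-1$. In both cases the bound is $d$. \qed
\end{proof}

\section{$D_d(P)$ is a Spanner}\label{sec:span}

Write $\delta$ for $\delta_{D_d(P)}$, let $t=t_d$, and define $c$ by $t=1+c\theta$. Thus $c=1/\cos(\theta/2)$ for $d\ge8$, and $c=4\sqrt2/\pi$ for $d=7$. In all cases $c\ge1/\cos(\theta/2)>1$.

We first bound the length of the ideal path, which goes from the apex to the anchor and then follows the canonical path. We then account for the canonical edges that are missing from $D_d(P)$.

\subsection{Ideal Paths}

Let $(p,r)$ and $(p,q)$ be edges with $\alpha=\angle rpq\le\pi/4$. Call the neighbours of $p$ strictly inside this angle \emph{intermediate}. Let $L(r,q)$ be the length of the path that goes from $r$ to $q$ through the intermediate neighbours in angular order.

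\begin{lemma}\label{lem:arc}
If no intermediate neighbour lies in $\triangle prq$, then $L(r,q)\le\frac{\alpha}{\sin\alpha}|rq|$.
\end{lemma}
\begin{proof}
We use induction on the number of intermediate neighbours. If there are none, the claim is clear. Otherwise they all lie beyond the line $rq$, and by Lemma~\ref{lem:angle} they lie inside the circle $O$ through $p$, $r$ and $q$. Let $s$ be one that is nearest to the line $rq$, and let $\alpha_1=\angle rps$ and $\alpha_2=\angle spq$. No other intermediate neighbour lies in $\triangle prs$ or $\triangle psq$, so
\[
L(r,q)\le\frac{\alpha_1}{\sin\alpha_1}|rs|+\frac{\alpha_2}{\sin\alpha_2}|sq|.
\]
Let $s$ slide along its ray from $p$, between the segment $rq$ and the circle $O$. The right-hand side is a convex function of the position of $s$, so it suffices to check the two extreme positions. On the segment it is at most $\frac{\alpha}{\sin\alpha}|rq|$, because $x/\sin x$ is increasing. On the circle, the ratios $|rs|/\sin\alpha_1$, $|sq|/\sin\alpha_2$ and $|rq|/\sin\alpha$ all equal the diameter of $O$, so it equals $\frac{\alpha}{\sin\alpha}|rq|$. \qed
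\end{proof}

\begin{lemma}\label{lem:ideal}
If $(p,r)$ is the shortest of the edges from $(p,r)$ to $(p,q)$, then
\[
|pr|+L(r,q)\le(1+g(\alpha))|pq|,\qquad\text{where }g(\alpha)=\frac{\alpha}{\cos(\alpha/2)}.
\]
\end{lemma}
\begin{proof}
We use the same induction. Suppose first that some intermediate neighbour is closer to $p$ than $q$ is, and let $s$ be the closest one. With $\alpha_1$ and $\alpha_2$ as before,
\[
|pr|+L(r,s)\le(1+g(\alpha_1))|ps|,\qquad |ps|+L(s,q)\le(1+g(\alpha_2))|pq|.
\]
Adding these proves the claim, since $|ps|<|pq|$ and $g(\alpha_1)+g(\alpha_2)\le g(\alpha)$.

Otherwise Lemma~\ref{lem:arc} applies, and $|pr|+L(r,q)\le|pr|+\frac{\alpha}{\sin\alpha}|rq|$. The right-hand side is convex as $r$ slides along its ray from $p$. At $|pr|=0$ it is $\frac{\alpha}{\sin\alpha}|pq|\le(1+\alpha)|pq|$. At $|pr|=|pq|$ it is $(1+g(\alpha))|pq|$. \qed
\end{proof}

\subsection{Paths in $D_d(P)$}

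\begin{lemma}\label{lem:anchor}
If $d\ge8$, then an anchor is never blocked.
\end{lemma}
\begin{proof}
We show that the corner at $s_0$ of $\triangle ps_0s_1$ is wide. If $d\ge9$, then $\theta\le\pi/5$, and by \eqref{eq:short} the corner is larger than $(\pi-\theta)/2\ge2\theta$.

Let $d=8$. Measure directions from the bisector of the cone of $p$ that contains the path, in the sense in which the path turns. At every point, the boundary rays are then at the odd multiples of $\pi/8$. Let $\varphi_0<\varphi_1$ be the directions from $p$ to $s_0$ and $s_1$. Both lie in $(-\pi/8,\pi/8)$. Since $|ps_1|>|ps_0|$, the direction from $s_0$ to $s_1$ lies between $\varphi_1$ and $\pi/2+(\varphi_0+\varphi_1)/2<5\pi/8$. The direction from $s_0$ to $p$ is $\pi+\varphi_0>7\pi/8$. So the corner contains the cone between $5\pi/8$ and $7\pi/8$. \qed
\end{proof}

A task $(p,z)$ is \emph{stuck} if it is not skipped and $z$ is not open. A marked task is never stuck, and neither is a task in which $z$ is inner.

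\begin{lemma}\label{lem:unstuck}
If a task $(p,z)$ with angle $\varphi$ is not stuck, then $\delta(p,z)\le(1+c\varphi)|pz|$.
\end{lemma}
\begin{proof}
We use induction on $|pz|$. Let $s_0,\dots,s_i=z$ be the beginning of the canonical path. None of the tasks $(p,s_j)$ with $j\le i$ is stuck. So for each of them, the spoke or the canonical edge is in $D_d(P)$, with one possible exception: $j=1$, the anchor is blocked, and the task $(s_0,s_1)$ is marked.

Put $\Delta=\delta(s_0,s_1)-|s_0s_1|$ in the exceptional case, and $\Delta=0$ otherwise. A spoke is no longer than the ideal path to its endpoint. Following the canonical path one vertex at a time and applying Lemma~\ref{lem:ideal}, we get
\begin{equation}\label{eq:delta}
\delta(p,z)\le|ps_0|+L(s_0,z)+\Delta\le\Bigl(1+\frac{\varphi}{\cos(\theta/2)}\Bigr)|pz|+\Delta .
\end{equation}
If $\Delta=0$, we are done.

In the exceptional case, $d=7$ by Lemma~\ref{lem:anchor}, so $\theta=\pi/4$. Let $\alpha=\angle s_0ps_1\le\varphi$, and write the corner at $s_0$ as $\pi/2-\varepsilon$. By \eqref{eq:wide} and \eqref{eq:short} we have $0<\varepsilon<\alpha/2$. The law of sines gives
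\[
|s_0s_1|=\frac{\sin\alpha}{\cos(\alpha-\varepsilon)}|ps_0|\le|ps_0|<|pz|.
\]
The task $(s_0,s_1)$ is not stuck, and its angle is at most $\varepsilon$ by Lemma~\ref{lem:flank}(a). By induction, $\Delta\le c\varepsilon|s_0s_1|$. The function $\varepsilon/\cos(\alpha-\varepsilon)$ increases on $[0,\alpha/2]$, because $\varepsilon\tan(\alpha-\varepsilon)<1$ there. Hence
\[
\Delta\le c\,\alpha\sin(\alpha/2)\,|ps_0|\le c\,\varphi\sin(\pi/8)\,|pz|.
\]
Substituting this in \eqref{eq:delta} finishes the proof, since $1/\cos(\pi/8)<1.09$ and $c\,(1-\sin(\pi/8))>1.11$. \qed
\end{proof}

For a stuck task we join two paths at the third vertex of its triangle. The next lemma tells us when the result is short enough.

\begin{lemma}\label{lem:join}
Let $\triangle pyz$ have angle $\alpha$ at $p$ and angle $\gamma$ at $z$. Suppose that $\delta(p,y)\le(T-ca)|py|$ and $\delta(y,z)\le(T-cb)|yz|$, and that
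\begin{equation}\label{eq:join}
T\Bigl(\tan\frac\alpha2+\tan\frac\gamma2\Bigr)\le c\Bigl(\frac{a}{\sin\alpha}+\frac{b}{\sin\gamma}\Bigr).
\end{equation}
Then $\delta(p,z)\le T|pz|$.
\end{lemma}
\begin{proof}
The lengths $|py|$, $|yz|$ and $|pz|$ are proportional to $\sin\gamma$, $\sin\alpha$ and $\sin(\alpha+\gamma)$. We also have
\[
\sin\alpha+\sin\gamma-\sin(\alpha+\gamma)=\sin\alpha\sin\gamma\Bigl(\tan\frac\alpha2+\tan\frac\gamma2\Bigr).
\]
So \eqref{eq:join} is equivalent to $(T-ca)|py|+(T-cb)|yz|\le T|pz|$. \qed
\end{proof}

\begin{lemma}\label{lem:edge}
For every edge $(p,z)$ of $DT(P)$ we have $\delta(p,z)\le t|pz|$.
\end{lemma}
\begin{proof}
We use induction on $|pz|$. By Lemmas~\ref{lem:spoke} and~\ref{lem:unstuck}, we may assume that $(p,z)$ is a stuck task. Let $r$ be its anchor and $(y,z)$ its canonical edge. Put $\alpha=\angle ypz\le\theta$ and $\gamma=\angle yzp<2\theta$. The vertex $y$ is the anchor or an inner vertex, so by Lemma~\ref{lem:unstuck},
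\[
\delta(p,y)\le(t-ca)|py|,\qquad\text{where }a=\theta-\angle rpy\ge\alpha .
\]
We next find a number $b\ge\max\{0,\gamma-\theta\}$ with $\delta(y,z)\le(t-cb)|yz|$.

\begin{description}
\item[Case 1:] $z$ is closed. Then $\gamma\le\theta$. Since $|yz|<|pz|$, the induction hypothesis lets us take $b=0$.

\item[Case 2:] $z$ is blocked and $y$ is open. Then the task $(z,y)$ is marked. Let $\psi$ be its angle. By Lemma~\ref{lem:unstuck} we can take $b=\theta-\psi$, and by Lemma~\ref{lem:flank}(a) this is at least $\max\{0,\gamma-\theta\}$.

\item[Case 3:] $y$ and $z$ are both blocked. Then $y=r$ and $d=7$. The corner $\beta$ at $y$ satisfies $\gamma<\beta<2\theta$, and so $\gamma>\pi-3\theta=\theta$. Put $b=\gamma-\theta$ and $T=t-cb=1+c(2\theta-\gamma)$.

By Lemma~\ref{lem:flank}(a), both $(y,z)$ and $(z,y)$ are tasks, and their angles are at most $2\theta-\gamma$. On each of the two canonical paths, the last vertex is preceded by the same vertex $w$, where $\triangle ywz$ is the triangle on the other side of $(y,z)$. Let $\alpha_1,\alpha_2\le\theta$ be the angles of this triangle at $y$ and $z$. On each path $w$ is the anchor or an inner vertex, so Lemma~\ref{lem:unstuck} gives
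\[
\delta(y,w)\le(T-c\alpha_1)|yw|,\qquad\delta(w,z)\le(T-c\alpha_2)|wz|.
\]
For $\triangle ywz$, the left side of \eqref{eq:join} is at most $2t\tan(\pi/8)=2$, and the right side is at least $2c$. Hence $\delta(y,z)\le T|yz|$.
\end{description}

It remains to verify \eqref{eq:join} for $\triangle pyz$ with $T=t$.

\medskip\noindent\emph{Aligned cones.} We first note that
\begin{equation}\label{eq:t}
2t(1-\cos\theta)\le t-1 .
\end{equation}
For $d=7$ this is an equality. For $d\ge9$ we have $\theta\le\pi/5$, so $t\sin\theta=\sin\theta+2\theta\sin(\theta/2)<0.98$. Therefore
\[
2t(1-\cos\theta)=t\sin\theta\cdot2\tan(\theta/2)\le\theta/\cos(\theta/2)=t-1 .
\]

Let $h(x)=1-\cos(x+\theta/2)/\cos(\theta/2)$. This function is convex on $[0,\theta]$, with $h(0)=0$ and $h(\theta)=2(1-\cos\theta)$. So \eqref{eq:t} implies $t\,h(x)\le cx$ on $[0,\theta]$. Now
\[
\tan\frac\alpha2+\tan\frac\theta2=\frac{h(\alpha)}{\sin\alpha},\qquad
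\tan\frac\gamma2-\tan\frac\theta2=\frac{h(\gamma-\theta)}{\sin\gamma}.
\]
Multiplied by $t$, the first expression is at most $ca/\sin\alpha$. The second is at most $0$ if $\gamma\le\theta$. If $\gamma>\theta$, then multiplied by $t$ it is at most $c(\gamma-\theta)/\sin\gamma\le cb/\sin\gamma$. Adding the two bounds gives \eqref{eq:join}.

\medskip\noindent\emph{Parallel cones.} Here $\theta=\pi/4$ and $t<2$, and Case~3 does not occur. Let $\zeta$ be the angle between $(p,z)$ and the boundary of its cone at $p$, on the side away from $y$. Then $\alpha+\zeta\le a\le\theta$.

Because the cones are parallel, a ray that turns around $z$ from $p$ towards $y$ meets boundary rays after the angles $\zeta$ and $\zeta+\theta$. Thus $\gamma\le\zeta$ in Case~1, and $\gamma+\psi\le\zeta+\theta$ in Case~2. In both cases $b\ge\max\{0,\gamma-\zeta\}$ and $\alpha+\gamma\le2\theta=\pi/2$. It follows that
\[
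\frac{a}{\sin\alpha}+\frac{b}{\sin\gamma}\ge1+\frac{\zeta}{\alpha}+\frac{\max\{0,\gamma-\zeta\}}{\gamma}\ge1+\frac{\gamma}{\max\{\alpha,\gamma\}} .
\]
If $\gamma\ge\alpha$, the left side of \eqref{eq:join} is at most $t\tan\frac{\alpha+\gamma}{2}\le t<2$. If $\gamma<\alpha$, then by convexity of the tangent it is at most $t(1+\gamma/\alpha)\tan\frac\alpha2$. This is less than $1+\gamma/\alpha$, because $t\tan(\pi/8)<1$. Since $c>1$, inequality \eqref{eq:join} holds in both cases. \qed
\end{proof}

\subsection{The Spanning Ratio of $D_d(P)$}

Theorem~\ref{thm:degree} and Lemma~\ref{lem:edge} together give our main result.

\begin{theorem}\label{thm:main}
Let $d\ge7$, and let $P$ be a set of $n$ points in general position in the plane. The graph $D_d(P)$ is plane, has maximum degree at most $d$, and can be built in $O(n\log n)$ time. It is a $t_d$-spanner of $DT(P)$, and hence a $t_dC_{DT}$-spanner of the complete graph. With $C_{DT}\le1.5949$~\cite{mo}, its spanning ratio is less than $3.851$ for $d=7$, less than $2.951$ for $d=8$, and less than $2.649$ for $d=9$.
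\end{theorem}

The following example shows that little room is left in the factor $t_d$. Dumitrescu and Ghosh~\cite{dg} obtained the same lower bound for degree 4.

\begin{proposition}\label{prop:lower}
For every $d\ge7$ and $\varepsilon>0$ there is a set $P$ in general position with the following property. Every geometric graph on $P$ of maximum degree at most $d$ stretches some edge of $DT(P)$ by a factor of at least $1+2\sin\frac{\pi}{d+1}-\varepsilon$.
\end{proposition}
\begin{proof}
Take a regular $(d+1)$-gon of circumradius 1 together with its centre $o$. All $d+1$ segments at $o$ are Delaunay edges, and the graph omits one of them, say $(o,q)$. A path from $o$ to $q$ begins with an edge of length 1 to another vertex of the polygon. That vertex is at distance at least $2\sin\frac{\pi}{d+1}$ from $q$. A small perturbation puts the points in general position, keeps the Delaunay edges, and changes the ratio by less than $\varepsilon$. \qed
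\end{proof}

For $d\ge9$ and $\theta=2\pi/(d+1)$, the two bounds differ by
\[
t_d-\Bigl(1+2\sin\frac\theta2\Bigr)=\frac{\theta-\sin\theta}{\cos(\theta/2)}=O(d^{-3}),
\]
which is less than $0.043$. The best possible factor lies between $1.684$ and $1.851$ for $d=8$, and between $1.765$ and $2.415$ for $d=7$. We leave open whether the bound of Proposition~\ref{prop:lower} can be attained.

\end{document}
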